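\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{gromov}{Non-squeezing theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Discontinuity of the spherical capacity]
{Discontinuity of the spherical capacity from Gromov's non-squeezing theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zehmisch and Ziltener proved that the spherical capacity is discontinuous on a
smooth family of ellipsoidal shells in $\R^{2n}$, $n\ge2$. Their proof uses
helicity, the $n$-th Ekeland--Hofer capacity, and a non-squeezing theorem for
spheres. We give a short proof, for the same families and in all these
dimensions, whose only non-elementary input is Gromov's non-squeezing theorem
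for balls.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, and $\R^{2n}$ carries the form
$\omega=\sum dx_j\wedge dy_j$. We write $B_r$ for the open ball of radius $r$
about $0$, $S_r$ for its boundary, $Z_r=\{x_1^2+y_1^2<r^2\}$ for the cylinder,
and $|\cdot|$ for volume. A \emph{symplectic embedding of $S_r$} is a
symplectic embedding of a neighbourhood of $S_r$. The \emph{spherical capacity}
of an open set $U\subset\R^{2n}$ is
\[
s(U)=\sup\{\pi r^2 : S_r\text{ embeds symplectically into }U\}.
\]
For $1=r_1\le\dots\le r_n=R$ and $0<\eps<1$ put
\[
E=\Big\{\sum_{j=1}^n\frac{x_j^2+y_j^2}{r_j^2}<1\Big\},
\qquad
U_\eps=(1+\eps)E\setminus(1-\eps)\overline E .
\]
The $U_\eps$ form a smooth family of ellipsoidal shells. The following is the
main theorem of Zehmisch and Ziltener \cite[Theorem 1.1]{ZZ}, stated for all
the families that their proof treats. It answered a question of Cieliebak,
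Hofer, Latschev and Schlenk \cite[Problem 7]{CHLS}.

\begin{thm}\label{main}
If $1<R<2^{1/(2n)}$, then $\eps\mapsto s(U_\eps)$ is not continuous.
\end{thm}

\subsection*{Previous work}
The only proof I know that covers all dimensions is the one in \cite{ZZ}, which
the authors credit to their referee. (Their first version treated dimension
four by holomorphic curves.) Besides a helicity computation, it has two deep
inputs.
\begin{enumerate}
\item The $n$-th Ekeland--Hofer capacity \cite{EH}: its values on ellipsoids,
and the theorem that its value on a domain with restricted contact type
boundary lies in the action spectrum.
\item Spherical non-squeezing: $S_r$ embeds symplectically into $Z_q$ only if
$r<q$. Swoboda and Ziltener \cite{SZ} derived this from Chekanov's theorem on
Lagrangian intersections. Geiges and Zehmisch \cite{GZ} proved it with
holomorphic curves in symplectic cobordisms.
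\end{enumerate}
Helicity alone shows that Latschev's shell capacities are discontinuous
\cite[Theorem 1.2]{ZZ}, and that method is developed further in \cite{JZ}.
Those results concern other capacities and do not give Theorem~\ref{main}.

\subsection*{What is new}
We prove Theorem~\ref{main} without assuming (1), (2) or any lemma of
\cite{ZZ}. We use only the following.

\begin{gromov}[Gromov {\cite[0.3.A]{G}}]
If $B_\rho$ embeds symplectically into $Z_q$, then $\rho\le q$.
\end{gromov}

There are two simplifications. First, the region bounded by a symplectic image
of $S_r$ contains a copy of the punctured ball $B_r\setminus\{0\}$ of full
measure, and the puncture can be pushed aside. This replaces both helicity
and~(2). Second, we show that the capacity omits an interval of values, so we
need not find the parameter at which it jumps. This removes~(1).

Extending a Liouville field and flowing a hypersurface along it are standard
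constructions. The two cases in Section~\ref{sec:proof}, and the comparison of
volume with non-squeezing, come from the proofs of
\cite[Theorems 1.1 and 4.2]{ZZ}.

Sections \ref{sec:inside} and \ref{sec:proof} contain the whole proof. The
proof in \cite{ZZ} also locates the jump, although this is not part of the
statement of their theorem. An appendix, not needed for Theorem~\ref{main},
recovers the location from two further classical results, for a larger range
of $R$ that does not depend on $n$.

\section{The inside of a symplectic sphere}\label{sec:inside}

\begin{lem}\label{inside}
Let $\varphi$ be a symplectic embedding of $S_r$ into $\R^{2n}$, and let $D$ be
the bounded component of the complement of $S=\varphi(S_r)$. Then $|D|=|B_r|$,
and $B_\rho$ embeds symplectically into $D$ for every $\rho<r$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is defined on a round shell $A$ around $S_r$. This
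shell is simply connected because $n\ge2$. The radial field $X_0(z)=z$
satisfies $\mathcal L_{X_0}\omega=2\omega$. Hence the field
$\varphi_*X_0-X_0$ on $\varphi(A)$ preserves $\omega$, and so is Hamiltonian.
Cut off its Hamiltonian to a function $H$ that has compact support in
$\varphi(A)$ and is unchanged near $S$. Then $X=X_0+X_H$ equals $\varphi_*X_0$
near $S$ and equals $X_0$ outside a compact set. Its flow $\psi_t$ exists for
all time, and $\psi_t^*\omega=e^{2t}\omega$.

The field $X$ is transverse to the connected hypersurface $S$. It points out of
$D$, since otherwise $\psi_1$ would map $D$ into itself while increasing its
volume. So an orbit meets $S$ at most once; if it does, it lies in $D$ before
that time and outside $D$ afterwards. Therefore
\[
\Phi(e^tz)=\psi_t(\varphi(z)),\qquad z\in S_r,\ t\in\R,
\]
defines a smooth injective map on $\R^{2n}\setminus\{0\}$. It agrees with
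$\varphi$ near $S_r$, and it intertwines the flows $z\mapsto e^tz$ and
$\psi_t$, both of which multiply $\omega$ by $e^{2t}$. Thus $\Phi$ is a
symplectic embedding.

The points of $D$ that leave $D$ within time $t>0$ are those that reach $S$
within that time. In other words,
\begin{equation}\label{collar}
D\setminus\psi_{-t}(D)=\Phi\big(B_r\setminus B_{e^{-t}r}\big).
\end{equation}
Taking volumes gives $(1-e^{-2nt})|D|=(1-e^{-2nt})|B_r|$, so $|D|=|B_r|$.

Finally, pick $p\in B_r\setminus B_\rho$. Take the linear Hamiltonian that
generates translation by $-p$, and cut it off outside a neighbourhood of the
segment $[0,p]$. This gives a symplectomorphism $h$ of $B_r$ with $h(p)=0$.
Then $h(B_\rho)\subset B_r\setminus\{0\}$, so $\Phi\circ h$ embeds $B_\rho$
into $D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $q>1$ put
\[
V_q=qE\setminus\overline E,\qquad f(q)=\sqrt{s(V_q)/\pi}.
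\]
For $q=\frac{1+\eps}{1-\eps}$ we have $U_\eps=(1-\eps)V_q$, and hence
$s(U_\eps)=\pi(1-\eps)^2f(q)^2$. So it suffices to show that $f$ is not
continuous.

Let $v=(r_1\cdots r_n)^{1/n}$. Then $|E|=|B_v|$ and $1<v<R$. Fix $Q$ with
$R<Q<2^{1/(2n)}$, and put
\[
m=(Q^{2n}-1)^{1/(2n)}\,v<v .
\]

Suppose that $1<q\le Q$ and that $S_r$ embeds symplectically into $V_q$. Let
$S$ and $D$ be as in Lemma~\ref{inside}. The complement of $qE$ is connected
and unbounded and misses $S$, so $D\subset qE\subset Z_q$. By
Lemma~\ref{inside} and the non-squeezing theorem,
\begin{equation}\label{upper}
r\le q .
\end{equation}
The set $\overline E$ is also connected and misses $S$, so there are two cases.
\begin{itemize}
\item $D\subset V_q$. Then $|B_r|=|D|\le(q^{2n}-1)|B_v|$, so $r\le m$.
\item $D\supset\overline E$. Then $|B_r|=|D|\ge|B_v|$, so $r\ge v$.
\end{itemize}
Hence on $(1,Q]$ the function $f$ takes no value in the interval $(m,v)$.

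If $1<q<v$, then \eqref{upper} excludes the second case, so $f(q)\le m$. On the
other hand, $V_Q$ contains the round sphere $S_r$ for $R<r<Q$, so $f(Q)>v$. By
the intermediate value theorem, $f$ is not continuous. \qed

\begin{rem}
Some rigidity theorem is unavoidable here. Let $L$ be a volume-preserving
linear map with $L(B_v)=E$. For $v<r<qv$ we have $L(S_r)\subset V_q$. If $L$
were a locally uniform limit of symplectomorphisms, these spheres would embed
symplectically into $V_q$. Together with $|D|=|B_r|$ this would give $f(q)=qv$,
which is continuous. So Theorem~\ref{main} implies, by elementary means, an
instance of Eliashberg--Gromov $C^0$-rigidity.
\end{rem}

\begin{rem}
Lemma~\ref{inside} reduces spherical non-squeezing to Gromov's theorem. It
likewise reduces Zehmisch's packing inequality for two spheres
\cite[Theorem 1.1]{Z}, proved there by neck stretching, to Gromov's inequality
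(P) below. The strict inequalities follow because the image spheres are
compact, and so lie in a smaller cylinder or ball.
\end{rem}

\appendix

\section{The location of the jump}

Nothing above depends on this appendix. We keep the definitions of $E$, $V_q$
and $f$, drop the assumption $R<2^{1/(2n)}$, and use two more classical
results.
\begin{itemize}
\item[(P)] If $B_a$ and $B_b$ embed symplectically into $B_c$ with disjoint
images, then $a^2+b^2\le c^2$ (Gromov \cite[0.3.B]{G}).
\item[(E)] If $R^2\le2$ and $\lambda E$ embeds symplectically into $B_r$, then
$\lambda R\le r$ (Ekeland--Hofer \cite{EH}; see \cite[Theorem 1]{S} for this
formulation).
\end{itemize}

\begin{prop}\label{location}
If $1<R^2<\frac{1+\sqrt5}2$, then $f(q)=q$ for $q>R$, whereas
$f(R)\le\sqrt{R^4-1}<R$. Thus $s(U_\eps)$ jumps at $\eps=\frac{R-1}{R+1}$.
\end{prop}

This range of $R$ contains that of Theorem~\ref{main}. The proof uses a
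converse to Lemma~\ref{inside}, modelled on Mazur's cancellation argument for
the Schoenflies problem \cite{M}.

\begin{lem}\label{converse}
In the situation of Lemma~\ref{inside}, every compact set $K\subset D$ has a
neighbourhood that embeds symplectically into $B_r$.
\end{lem}

\begin{proof}
We recall a standard fact: in a connected symplectic manifold, every germ $u$
of a symplectomorphism from one point to another extends to a global
symplectomorphism. Indeed, Hamiltonian diffeomorphisms act transitively, so we
may assume that $u$ fixes the origin of a Darboux chart. The germs
$u(\tau z)/\tau$ join $u$ to $du(0)$, and a path of linear symplectic maps
joins $du(0)$ to the identity. All these germs fix the origin, so cutting off
the Hamiltonian that generates this path gives the extension.

The set $C=\bigcap_{t\ge0}\psi_{-t}(\overline D)=\bigcap_{t\ge0}\psi_{-t}(D)$
is non-empty, compact and invariant under the flow. By \eqref{collar}, $\Phi$
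maps $\overline B_r\setminus\{0\}$ onto $\overline D\setminus C$. Extend its
inverse to a map $\kappa\colon\overline D\to\overline B_r$ by setting
$\kappa=0$ on $C$. Since $\kappa^{-1}(B_{e^{-t}r})=\psi_{-t}(D)$, this map is
continuous. By compactness it induces a homeomorphism
$\overline D/C\to\overline B_r$.

Pick a point $p$ in the open set $W=B_r\setminus(\kappa(K)\cup\{0\})$. The map
$g(z)=p+e^{-t}\psi_t(z)$ is a symplectomorphism of $\R^{2n}$. Fix $t$ so large
that
\[
C':=g(C)=p+e^{-t}C\subset W .
\]
Let $N$ be the space obtained from $B_r$ by collapsing $C'$ to a point $*$. It
is connected and Hausdorff. It is a symplectic manifold, because
$N\setminus\{*\}=B_r\setminus C'$ and $\kappa\circ g^{-1}$ provides a Darboux
chart centred at $*$. By the fact above, there is a symplectomorphism $\theta$
of $N$ that agrees near $0\in B_r\setminus C'$ with the inverse of this chart.
In particular $\theta(0)=*$.

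The open set $\Omega=D\setminus\kappa^{-1}(C')$ contains $K$ and $C$. Define
$F\colon\Omega\to B_r$ by
\[
F=\theta\circ\kappa\ \text{ on }\Omega\setminus C,
\qquad F=g\ \text{ on }C .
\]
The first formula is a symplectic embedding into $B_r\setminus C'$, and the
second is a bijection onto $C'$. So $F$ is injective. By the choice of
$\theta$, we have $F=g$ on a neighbourhood of $C$. So $F$ is a symplectic
embedding.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{location}]
The proof of \eqref{upper} is valid for all $q>1$. For $q>R$, the round spheres
$S_r\subset V_q$ with $R<r<q$ therefore show that $f(q)=q$.

Now let $S_r$ embed symplectically into $V_R$. If $D\supset\overline E$, then
$D\supset\lambda\overline E$ for some $\lambda>1$. Lemma~\ref{converse} and (E)
then give $r\ge\lambda R>R$, contrary to \eqref{upper}. Hence $D\subset V_R$,
so $D$ and $B_1\subset E$ are disjoint subsets of $RE\subset B_{R^2}$.
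Lemma~\ref{inside} and (P) give $r^2+1\le R^4$. Finally, $R^4-1<R^2$ by the
assumption on $R$.
\end{proof}

\begin{thebibliography}{CHLS}

\bibitem[CHLS]{CHLS}
K.~Cieliebak, H.~Hofer, J.~Latschev, F.~Schlenk,
\emph{Quantitative symplectic geometry},
in: Dynamics, ergodic theory, and geometry, MSRI Publ. \textbf{54},
Cambridge Univ. Press, 2007, 1--44.

\bibitem[EH]{EH}
I.~Ekeland, H.~Hofer,
\emph{Symplectic topology and Hamiltonian dynamics II},
Math. Z. \textbf{203} (1990), 553--567.

\bibitem[GZ]{GZ}
H.~Geiges, K.~Zehmisch,
\emph{Symplectic cobordisms and the strong Weinstein conjecture},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 261--279.

\bibitem[G]{G}
M.~Gromov,
\emph{Pseudoholomorphic curves in symplectic manifolds},
Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[JZ]{JZ}
D.~Joksimovi\'c, F.~Ziltener,
\emph{Generating sets and representability for symplectic capacities},
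arXiv:2003.06442.

\bibitem[M]{M}
B.~Mazur,
\emph{On embeddings of spheres},
Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem[S]{S}
F.~Schlenk,
\emph{Embedding problems in symplectic geometry},
de Gruyter Expositions in Mathematics \textbf{40}, de Gruyter, Berlin, 2005.

\bibitem[SZ]{SZ}
J.~Swoboda, F.~Ziltener,
\emph{Coisotropic displacement and small subsets of a symplectic manifold},
Math. Z. \textbf{271} (2012), 415--445.

\bibitem[Z]{Z}
K.~Zehmisch,
\emph{The codisc radius capacity},
arXiv:1210.2378.

\bibitem[ZZ]{ZZ}
K.~Zehmisch, F.~Ziltener,
\emph{Discontinuous symplectic capacities},
arXiv:1208.6000.

\end{thebibliography}

\end{document}
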